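\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Arg}{Arg}
\title{A short proof of the Eremenko--Fryntov inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Eremenko and Fryntov obtained an integrated form of Obrechkoff's
inequality for measures whose logarithmic potential satisfies
$u(z)\leq u(|z|)$. We prove their theorem by integrating one
non-negative kernel along three rays. Only calculus and Tonelli's theorem
are used, and the symmetry assumption on the measure is not needed.
The proof also identifies the polynomials which are extremal for
Obrechkoff's inequality.

2020 AMS Subj. Class. 30C15, 31A15.

Keywords: positive coefficients, zeros in a sector, logarithmic potential.
\end{abstract}

\section{Introduction}

A polynomial with non-negative coefficients cannot have many zeros
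in a narrow sector around the positive ray. The classical estimate
is due to Obrechkoff \cite{O}. To state it, put
$\C^*=\C\setminus\{0\}$, take $\Arg\zeta\in(-\pi,\pi]$, and associate
with a finite measure $\mu$ in the plane the function
$$m(t)=\mu\{\zeta\in\C^*:|\Arg\zeta|\leq t\}.$$
If $\mu$ is the {\em empirical measure} of such a polynomial $P$, that is,
the counting measure of its zeros divided by its degree, then
\begin{equation}\label{obr}
m(\alpha)\leq\frac{2\alpha}{\pi},\quad 0<\alpha<\frac{\pi}{2}.
\end{equation}

Ghosh and Zeitouni \cite{GZ} were led by a problem on random polynomials
to ask which measures are limits of these empirical measures.
Bergweiler and Eremenko \cite{BE} gave the answer in terms of the potential
\begin{equation}\label{pot}
u(z)=\int_\C\log\frac{|z-\zeta|}{\max\{1,|\zeta|\}}\,d\mu(\zeta).
\end{equation}
The limits are the measures of mass at most $1$ which are invariant under
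complex conjugation and for which
\begin{equation}\label{ineq}
u(z)\leq u(|z|),\quad z\in\C.
\end{equation}
For an empirical measure, (\ref{ineq}) is just the triangle inequality
$|P(z)|\leq P(|z|)$.

Eremenko and Fryntov \cite{EF} then proved the following theorem
for measures invariant under conjugation.
\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em If the potential (\ref{pot}) of a probability
measure $\mu$ on $\C$ has property (\ref{ineq}), then}
\begin{equation}\label{main}
\frac{1}{a}\int_0^a m(t)\,dt\leq\frac{a}{2\pi},\quad 0<a\leq\pi.
\end{equation}
\vspace{.05in}

Normalized arc length on the unit circle shows that the bound is sharp.
As $m$ is non-negative and non-decreasing, (\ref{main}) gives $m(0)=0$,
and it contains (\ref{obr}):
\begin{equation}\label{chain}
\alpha\,m(\alpha)\leq\int_\alpha^{2\alpha}m(t)\,dt
\leq\int_0^{2\alpha}m(t)\,dt\leq\frac{2\alpha^2}{\pi}.
\end{equation}

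The only earlier proof of (\ref{main}) known to us is the one in \cite{EF}.
It starts with an approximation result from \cite{BE}, which makes the
support of $\mu$ compact in $\C^*$ while preserving (\ref{ineq}).
Next, Mellin transforms of $u$ of order $\rho\in(0,1)$ are computed along
rays. Finally, their second difference in the angle is renormalized
and $\rho$ is sent to $0$. Michelen and Sahasrabudhe \cite{MS} use
a similar limit of Mellin transforms of $u(r)-u(re^{ia})$ for polynomials
with a zero-free sector.

We keep from \cite{EF} the idea of integrating along the rays of arguments
$0,\pm a$ and taking the second difference, and we arrive at the same
piecewise linear function of the angle. The simplification is to subtract
$u$ first from the radial function obtained by replacing $|z-\zeta|$
with $|z|+|\zeta|$ in (\ref{pot}). (This majorant is familiar from the
theory of entire functions of genus zero.) The resulting kernel is
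non-negative and integrable against $dr/r$ on every ray. So Tonelli's
theorem applies at once to an arbitrary $\mu$, and the approximation,
the Mellin transforms and the passage to the limit all disappear.
None of the results quoted above is used.

The same computation shows when (\ref{obr}) is attained by a polynomial.
The arXiv version of \cite{EF} asks whether this can happen for angles
other than $\pi/q$ with integer $q$. It cannot.
\vspace{.1in}

\noindent
{\bf Corollary.} {\em Let $P$ be a non-constant polynomial with non-negative
coefficients, and let $0<\alpha<\pi/2$. The empirical measure of $P$
gives equality in (\ref{obr}) if and only if $\alpha=\pi/q$ with an integer
$q$, and $P(z)=Q(z^q)$, where $Q$ is a polynomial with only negative zeros.}

\section{Proof of Theorem 1}

The kernel
$$k(w)=\log\frac{1+|w|}{|1-w|}\in[0,+\infty]$$
satisfies
\begin{equation}\label{ray}
\int_0^\infty k(re^{i\theta})\,\frac{dr}{r}=\frac{(\pi-|\theta|)^2}{2},
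\quad |\theta|\leq2\pi.
\end{equation}
This is a classical integral, equivalent to Euler's formula for
$\sum n^{-2}\cos n\theta$; here is a direct verification.
Both sides are even, and symmetric about $\pi$ on $[0,2\pi]$, so we may take
$0\leq\theta\leq\pi$. Since $k(-r)=0$, we can write $k(re^{i\theta})$
as the integral of $-\partial_t k(re^{it})\geq0$ over $\theta<t<\pi$.
By Tonelli's theorem the left side of (\ref{ray}) equals
$$\int_\theta^\pi\int_0^\infty
\frac{\sin t\,dr}{(r-\cos t)^2+\sin^2t}\,dt
=\int_\theta^\pi\left[\arctan\frac{r-\cos t}{\sin t}\right]_{r=0}^{\infty}dt
=\int_\theta^\pi(\pi-t)\,dt,$$
which proves (\ref{ray}).

For $z\neq0$ put
\begin{equation}\label{v}
v(z):=\int_{\C^*}k(z/\zeta)\,d\mu(\zeta)
=\int_\C\log\frac{|z|+|\zeta|}{\max\{1,|\zeta|\}}\,d\mu(\zeta)-u(z).
\end{equation}
(A possible atom at $0$ cancels on the right.)
The last integral has a bounded integrand and depends only on $|z|$.
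Hence (\ref{ineq}) gives
\begin{equation}\label{three}
2v(r)\leq v(re^{ia})+v(re^{-ia}),\quad r>0.
\end{equation}
Write $\theta=\Arg\zeta$. Tonelli's theorem, the invariance of $dr/r$
under dilations, and (\ref{ray}) show that
$$\int_0^\infty v(re^{i\phi})\,\frac{dr}{r}
=\frac12\int_{\C^*}(\pi-|\theta-\phi|)^2\,d\mu(\zeta)<\infty,
\quad|\phi|\leq\pi.$$
We use this with $\phi=0,\pm a$. Expanding the squares and noting that
$|\theta-a|+|\theta+a|=2\max\{a,|\theta|\}$, we find
$$\tfrac12(\pi-|\theta-a|)^2+\tfrac12(\pi-|\theta+a|)^2-(\pi-|\theta|)^2
=a^2-2\pi(a-|\theta|)^+.$$
Here $(a-|\theta|)^+$ is the length of the set
$\{t\in[0,a]:|\theta|\leq t\}$, so its $\mu$-integral over $\C^*$ is
$\int_0^a m(t)\,dt$. Thus integration of (\ref{three}) yields
\begin{equation}\label{id}
0\leq\int_0^\infty\bigl(v(re^{ia})+v(re^{-ia})-2v(r)\bigr)\frac{dr}{r}
=a^2\mu(\C^*)-2\pi\int_0^a m(t)\,dt.
\end{equation}
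Since $\mu(\C^*)\leq1$, the theorem is proved.

\section{Extremal polynomials}

It remains to prove the Corollary. Let $P(z)=\sum c_nz^n$ have degree $d$,
suppose that $m(\alpha)=2\alpha/\pi$, and take $a=2\alpha$.
Then equality holds throughout (\ref{chain}), and therefore in (\ref{id}).
It follows that $m(t)=0$ for $t<\alpha$, that $\mu(\C^*)=1$, and that
(\ref{three}) is an equality for almost every $r$. By (\ref{v}),
$$v(re^{\pm ia})-v(r)=\frac1d\log\frac{P(r)}{|P(re^{ia})|}.$$
So $P$ has no zeros with $|\Arg z|<\alpha$, we have $c_0>0$, and
$|P(re^{ia})|=P(r)$ for some $r>0$.

Equality in the triangle inequality now forces $e^{ina}=1$ whenever
$c_n>0$. Thus $e^{ia}$ is a root of unity. If $q$ is its order, then
$\alpha\geq\pi/q$ and $P(z)=Q(z^q)$ for a polynomial $Q$ with $Q(0)\neq0$.
The principal $q$-th root of any zero $w$ of $Q$ is a zero of $P$, whence
$$\alpha\leq\frac{|\Arg w|}{q}\leq\frac{\pi}{q}\leq\alpha.$$
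Consequently $\alpha=\pi/q$ and $w<0$.

Conversely, if $\alpha=\pi/q$ and $P(z)=Q(z^q)$ is as in the Corollary,
then each zero of $Q$ produces $q$ zeros of $P$, exactly two of which
satisfy $|\Arg z|\leq\alpha$. Hence $m(\alpha)=2/q=2\alpha/\pi$.

\end{document}
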